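# Sharp fluctuations for internal DLA on the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Internal DLA on the Sierpiński gasket graph asymptotically fills balls. We prove that its inner and outer deviations from the ball of radius $n$ both have almost sure maximal order exactly $\sqrt n\,(\log\log n)^{1/(2\alpha)}$, where $\alpha=\log_2 3$. This improves both known upper bounds and disproves the conjecture that the fluctuations are $O(\sqrt{\log n})$. We also give upper and lower bounds at each individual radius in terms of its binary digits. For a set of radii of density one, both deviations are $n^{\gamma+o(1)}$ with $\gamma=\log(3/2)/\log(9/2)\approx0.2696$.

## 1. Introduction

Let $G^+$ be the one-sided infinite Sierpiński gasket graph with corner $o$. Let $G$ consist of $\kappa\in\{1,2\}$ copies of $G^+$ glued at $o$. The case $\kappa=2$ is the doubly infinite gasket of [CHST]. Let $B_n$ be the closed ball of radius $n$ about $o$, and put $v(n)=|B_n|$ and $\alpha=\log_23$.

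Let $X^1,X^2,\dots$ be independent simple random walks from $o$. Internal DLA (IDLA) is defined by $A(0)=\emptyset$ and $A(t)=A(t-1)\cup\{Y_t\}$, where $Y_t$ is the first vertex visited by $X^t$ outside $A(t-1)$. The inner and outer fluctuations are
$$F^-(n)=\min\{d\ge0:B_{n-d}\subset A(v(n))\},\qquad F^+(n)=\min\{d\ge0:A(v(n))\subset B_{n+d}\}.$$

### Previous results

Chen, Huss, Sava-Huss and Teplyaev [CHST] proved that $F^\pm(n)=o(n)$ almost surely. The best bounds known to us are due to Heizmann [H]: for $\kappa=2$ and every $\delta>0$, almost surely
$$F^-(n)=O\Big(n^{\frac12}(\log n)^{\frac{1+\delta}{2\alpha}}\Big),\qquad F^+(n)=O\Big(n^{\frac12+\frac1{2\alpha}}(\log n)^{(1-\frac1\alpha)\frac{1+\delta}{2\alpha}}\Big).$$
The outer exponent here is about $0.815$. Chen and Kudler-Flam [CK] conjectured that the fluctuations are $O(\sqrt{\log n})$; see also [S, §4.5]. We know of no previous lower bound.

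### New results

**Theorem 1.** There are constants $0<c<C<\infty$ such that almost surely, for each choice of sign,
$$c\le\limsup_{n\to\infty}\frac{F^\pm(n)}{\sqrt n\,(\log\log n)^{1/(2\alpha)}}\le C .$$

The cluster $\mathcal I(b_n)$ of [CHST], which is defined using open balls, lies between $A(v(n-1))$ and $A(v(n))$. So the error $\epsilon n$ in their theorem can be replaced by $C\sqrt n(\log\log n)^{1/(2\alpha)}$, and by nothing of smaller order. In particular the conjecture of [CK] is false.

Most radii have much smaller fluctuations. Write
$$n=2^{k_1}+\dots+2^{k_s},\qquad k_1>\dots>k_s\ge0 .$$
Thus $s=s(n)$ is the binary digit sum, and $k=k(n):=k_1=\lfloor\log_2n\rfloor$. Define
$$\sigma(n)=\max_{1\le l\le s}2^l\,3^{k_l/2},$$
and let $w^\pm(n,x)$ be the width of a shell of volume $x$:
$$w^+(n,x)=\max\{d\ge0:v(n+d)-v(n)\le x\},\qquad w^-(n,x)=\max\{0\le d\le n:v(n)-v(n-d)\le x\}.$$
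Up to logarithmic corrections, the fluctuation at radius $n$ is the width of a shell of volume $\sigma(n)$.

**Theorem 2.** For each choice of sign:

(a) Almost surely, $F^\pm(n)\le w^\pm(n,k^5\sigma(n))+k^6$ for all large $n$.

(b) For every large $n$, $F^\pm(n)\ge w^\pm(n,k^{-9}\sigma(n))$ with probability at least $1-Ck^{-2}$.

**Corollary 3.** Let $\gamma(p)=\max(\alpha/2-p,0)/(\alpha-p)$.

(a) Fix $x\in[1,2)$ whose binary expansion has limiting frequency $p\in(0,1)$ of ones. Almost surely, $1+F^\pm(n)=n^{\gamma(p)+o(1)}$ along $n=\lfloor2^kx\rfloor$.

(b) Almost surely, there is a set of radii of natural density one along which $F^\pm(n)=n^{\gamma(1/2)+o(1)}$. Here $\gamma(1/2)=\log(3/2)/\log(9/2)$.

(c) Almost surely, $F^+(2^k)=2^{k/2+o(k)}$, while $F^-(2^k)\le k^6$ for all large $k$.

Thus every exponent in $[0,1/2]$ occurs along an explicit sequence of radii. We do not identify the constants in Theorem 1, and the powers of $k$ in Theorem 2 are not optimized.

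### Method and credit

Testing the cluster against harmonic functions to obtain martingales is the method of Jerison, Levine and Sheffield [JLS]. The use of a mean value inequality for Green functions goes back to Lawler, Bramson and Griffeath [LBG]. On the gasket, versions of this inequality and of the uniformity of harmonic measure appear in [CHST, HS, CK]. Lemma 10 follows the shell argument of [DLYY].

We add three ingredients. A ball is a binary tree of triangles indexed by the digits of its radius, which gives precise $\ell^2$ bounds on harmonic measure. We compensate the martingales so that they are linear in an arbitrary test function, which permits chaining. Finally, we prove the outer bound separately behind each cut vertex of the tree.

Throughout, $c,C$ are positive absolute constants that may change from line to line. Norms are taken with respect to counting measure.

## 2. Geometry and potential theory

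### Cells

Use coordinates on $G^+$ in the basis $(1,0),(1/2,\sqrt3/2)$. Let $a,b\ge0$ be integers whose binary expansions have no $1$ in a common position. The *$j$-cell* with *apex* $2^j(a,b)$ and *feet* $2^j(a+1,b)$, $2^j(a,b+1)$ is the part of the graph in the triangle with these three *corners*. The graph $G^+$ is the union of its $0$-cells.

A $j$-cell has $(3^{j+1}+3)/2$ vertices. Distinct $j$-cells meet only at corners, which we call *$j$-vertices*. Each $j$-vertex other than $o$ lies in exactly two $j$-cells and is the apex of at most one. The distance of a vertex from $o$, called its *height*, is the sum of its coordinates.

Let $Z_r$ be the set of apexes of $0$-cells at height $r$. A path can leave $B_r$ only from a vertex of $Z_r$. The points of $Z_r$ are obtained by distributing the binary digits of $r$ between the two coordinates, so $|Z_r|=\kappa2^{s(r)}$ for $r\ge1$. If $2^j\mid r$, then $B_{r+2^j}\setminus B_r$ is the union of the $\kappa2^{s(r)}$ $j$-cells with apex in $Z_r$, with their apexes removed. Hence
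$$2^{s(r)}3^j\le v(r+2^j)-v(r)\le4\cdot2^{s(r)}3^j\qquad\text{if }2^j\mid r.\tag{1}$$

We use three standard facts about the gasket; see [B, K].

* **(F1)** Suppose a function is harmonic at the non-corner vertices of a $j$-cell, $j\ge1$, and has corner values $u_1,u_2,u_3$. Then its value at the midpoint of the first two corners is $(2u_1+2u_2+u_3)/5$.
* **(F2)** For a walk started at a $j$-vertex $a$, the first $j$-vertex other than $a$ that it visits (the *next* $j$-vertex) is uniform on the other corners of the $j$-cells containing $a$.
* **(F3)** Seen from its corners, a $j$-cell is electrically equivalent to a triangle with edge resistances $(5/3)^j$. Any two of its vertices are at effective resistance at most $C(5/3)^j$.

Applying (F1) twice and using the minimum principle gives:

* **(F4)** If $j\ge2$ and the corner values in (F1) are $1,-1,0$, then the function is at least $11/25$ on the $(j-2)$-subcell containing the first corner.

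Green functions of killed walks are divided by the degree of the target vertex. They are then symmetric, and their diagonal values are effective resistances to the killing set.

**Lemma 4.** Let $a$ be a corner of a $j$-cell $T$, and let $x\in T$. With probability at least $c$, the walk from $a$ visits $x$ no later than its arrival at the next $j$-vertex.

*Proof.* By (F2) we may assume that $x$ is not a corner. Let $\Gamma$ be the Green function killed at the $j$-vertices other than $a$. Let $\eta$ be the harmonic function on $T$ equal to $1$ at $a$ and $0$ at the other corners. By (F3), the probability in question is
$$\frac{\Gamma(a,x)}{\Gamma(x,x)}=\frac{\eta(x)\Gamma(a,a)}{\Gamma(x,x)}\ge\frac{\eta(x)(5/3)^j}{4\,\Gamma(x,x)}.$$
Let $i$ be minimal such that $x$ lies in an $i$-subcell containing a corner $b\ne a$ of $T$. Then $\Gamma(x,x)\le C(5/3)^i$, so it suffices to show that $\eta(x)\ge\frac15(3/5)^{j-i}$.

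If $i=j$, then $x$ lies in the $(j-1)$-subcell at $a$, where $\eta\ge2/5$. Suppose $i<j$, and let $T_m$ be the $m$-subcell at $b$. By (F1) and induction, the corner values of $\eta$ on $T_m$ sum to $(3/5)^{j-m}$. For $m\geq 1$, each midpoint of $T_m$ therefore has value at least $\frac15(3/5)^{j-m}$. The two corners of $T_i$ other than $b$ are midpoints of $T_{i+1}$. If $i=0$, then $x$ is one of them. Otherwise $x$ lies in an $(i-1)$-subcell of $T_i$ not containing $b$, and the minimum principle applies. ∎

### A ball is a tree of cells

Fix $r=2^{k_1}+\dots+2^{k_s}\ge1$, and let $r_l=2^{k_1}+\dots+2^{k_l}$, with $r_0=0$. The *blocks of generation $l$* are the $\kappa2^{l-1}$ $k_l$-cells with apex in $Z_{r_{l-1}}$. Their feet are distinct and form $Z_{r_l}$. The blocks of generations $1,\dots,s$ cover $B_r$.

For $l\ge1$ and $z\in Z_{r_l}$, the *branch* $D_z$ is the intersection of $B_r$ with the $k_l$-cell whose apex is $z$. The feet of that cell lie outside $B_r$, because $r<r_l+2^{k_l}$. So the branches $D_z$, $z\in Z_{r_l}$, are disjoint and isomorphic, and $D_z$ is attached to the rest of $B_r$ only at $z$.

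For a block $T$ with feet $z,z'$, put $\widehat T=T\cup D_z\cup D_{z'}$. The *flip* of $T$ reflects $\widehat T$ in its axis through the apex and fixes the rest of $B_r$. The flips, together with the exchange of the two sides if $\kappa=2$, generate a group of automorphisms of $B_r$, which we call the *symmetries*. They preserve heights and the law of the walk killed on leaving $B_r$. They act transitively on each $Z_{r_l}$.

We will use the following observation twice.

$(*)$ A walk from the apex of a block of generation $l$ does not visit $Z_r$ before its arrival at the next $k_l$-vertex.

Indeed, until then its height is at most $r_l$, and if $r_l=r$ then $Z_r$ consists of $k_l$-vertices.

Let $\tau$ be the hitting time of $Z_r$. For $y\in B_r$ define
$$h_w(y)=\mathbb P_y(X_\tau=w)\quad(w\in Z_r),\qquad H_z=\sum_{w\in Z_r\cap D_z}h_w\quad(z\in Z_{r_l}).$$
All functions on $B_r$ are extended by zero to $G$.

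**Lemma 5.**

(a) If $S\subset B_r$ is invariant under the symmetries and $z\in Z_{r_l}$, then $\sum_SH_z=|S|/|Z_{r_l}|$. This applies to $S=\{o\}$, and to $B_m$ and $Z_m$ for $m\le r$.

(b) $H_z\ge1/2$ on $D_z$. If a block $T$ has feet $z,z'$, then $H_z+H_{z'}\ge1/4$ on $T$.

(c) $\|h_w\|_2\le C\sqrt s\,2^{-s}\sigma(r)$ for $w\in Z_r$.

(d) If $f$ is superharmonic on $B_r\setminus Z_r$, then $\sum_{B_r}f\le v(r)f(o)$.

*Proof.* (a) By symmetry the sum does not depend on $z$, and $\sum_{z\in Z_{r_l}}H_z=1$ on $B_r$.

(b) The first claim is trivial for $l=s$, so let $l<s$. With probability $1/2$, the next $k_l$-vertex of the walk from $z$ is a foot of the $k_l$-cell with apex $z$. In that case the walk hits $Z_r$ first. It does so in $D_z$, because the other $k_l$-cell at $z$ has heights at most $r_l<r$. Thus $H_z(z)\ge1/2$. A walk from any other point of $D_z$ must visit $z$ before hitting $Z_r\setminus D_z$, so $H_z\ge1/2$ on $D_z$.

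By (F2) and $(*)$, $H_z+H_{z'}\ge1/4$ at the apex of $T$. The minimum principle extends this bound to $T$.

(c) Let $y$ lie in a block of generation $l$. The flips of later generations fix $y$, and their orbits in $Z_r$ have size $2^{s-l}$. Hence $\max_wh_w(y)\le2^{l-s}$, and so $\sum_wh_w(y)^2\le2^{l-s}$. Since $\|h_w\|_2$ does not depend on $w$,
$$\|h_w\|_2^2\le\frac C{|Z_r|}\sum_{l=1}^s2^l3^{k_l}\,2^{l-s}\le Cs\,4^{-s}\sigma(r)^2 .$$

(d) Let $1\le m\le r$. For $y$ of height $m$, let $d(y)$ be the number of $0$-cells having $y$ as a foot. Then $d(y)+\mathbf 1_{Z_m}(y)=2$.

By the symmetries of $B_{m-1}$, the walk from $o$ leaves $B_{m-1}$ along a uniformly distributed outgoing edge. So its first position at height $m$ has law proportional to $d$. By the symmetries of $B_m$, its first position in $Z_m$ is uniform. Both hitting times are at most $\tau$. By optional stopping, the averages of $f$ with weights $d$ and $\mathbf 1_{Z_m}$ are both at most $f(o)$. Hence so is the unweighted average of $f$ at height $m$. Now sum over $m$. ∎

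### Test functions for unoccupied sites

For $x,y\in B_r$, let $f_x(y)$ be the probability that the walk from $y$ visits $x$ at or before time $\tau$. Put $g_x=f_x/f_x(o)$. This function is superharmonic on $B_r\setminus Z_r$. It is nonnegative, and at each vertex other than $x$ it is harmonic or zero. With Lemma 5(d) this gives
$$g_x(o)=1,\qquad g_x\text{ is subharmonic on }G\setminus\{x\},\qquad\sum g_x\le v(r).\tag{2}$$

**Lemma 6.** Let $k=k(r)\ge2$.

(a) For all $x\in B_r$, $\|g_x\|_\infty\le C2^s$ and $\|g_x\|_2\le C\sqrt s\,\sigma(r)$.

(b) There is a set $\mathcal N\subset B_r$ with $|\mathcal N|\le Ck2^s$ such that each $g_x$ is a convex combination of $\{g_a:a\in\mathcal N\}$ plus a function $e_x$ on $B_r$ satisfying
$$\|e_x\|_\infty\le C2^s,\qquad\|e_x\|_2\le C\sigma(r)/\sqrt k .$$

*Proof.* (a) Let $x$ lie in a block $T$ of generation $l$, with feet $z,z'$. The walk from $o$ first hits $Z_{r_{l-1}}$ at the apex of $T$ with probability at least $2^{-l}$. Lemma 4 and $(*)$ then give $f_x(o)\ge c2^{-l}$. The strong Markov property and Lemma 5(b) give $H_z+H_{z'}\ge f_x/4$. Therefore
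$$0\le g_x\le C2^l(H_z+H_{z'})\le C2^l.\tag{3}$$
The function $H_z+H_{z'}$ is a sum of $2^{s-l+1}$ functions $h_w$, so Lemma 5(c) gives the $\ell^2$ bound.

(b) Let $m=\lceil\log_3k\rceil$. Divide each block of generation $l$ into cells of level $\max(k_l-m,0)$, and let $\mathcal N$ be the set of all their corners. Then $|\mathcal N|\le Ck2^s$ and $Z_r\cup\{o\}\subset\mathcal N$. For $x\in\mathcal N$ take $e_x=0$.

Any other $x$ is a non-corner vertex of one of these cells $Q$, of level $k_l-m$. Let $\Gamma$ be the Green function in $B_r$ killed on $Z_r$, so that $g_a=\Gamma(a,\cdot)/\Gamma(a,o)$ for $a\notin Z_r$. Let $\Gamma_Q$ be the Green function killed at the corners of $Q$, and let $(p_a)$ be the hitting distribution of these corners from $x$. Then
$$\Gamma(x,\cdot)=\Gamma_Q(x,\cdot)+\sum_{a\notin Z_r}p_a\Gamma(a,\cdot).$$
Divide by $\Gamma(x,o)$. This writes $g_x$ as $e_x:=\Gamma_Q(x,\cdot)/\Gamma(x,o)$ plus a nonnegative combination of the $g_a$. Since $e_x(o)=0$, evaluation at $o$ shows that the coefficients sum to $1$.

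Finally, $e_x$ is supported in $Q$ and $0\le e_x\le g_x$. By (3), $\|e_x\|_2\le C2^l3^{(k_l-m)/2}\le C\sigma(r)/\sqrt k$. ∎

## 3. Two martingale inequalities

For $R\geq1$, the *$R$-absorbed process* is IDLA in which the sites of $Z_R$ absorb particles without ever becoming occupied. That is, $Y^R_t$ is the first vertex of $X^t$ outside $A^R(t-1)$, and
$$A^R(t)=\{Y_1^R,\dots,Y^R_t\}\setminus Z_R .$$
Each site outside $Z_R$ occurs at most once in the sequence $(Y_t^R)$. The sequences $(Y_t^R)$ and $(Y_t)$ agree up to and including the first arrival in $Z_R$. We let $R=\infty$ denote ordinary IDLA.

Fix $R$ and drop it from the notation $Y^R_t$. Let $\mathcal F_t$ be generated by the first $t$ walks. For bounded $f$, set
$$M_N(f)=\sum_{t\le N}\big(f(Y_t)-\mathbb E[f(Y_t)\mid\mathcal F_{t-1}]\big).$$
This is linear in $f$.

**Lemma 7.** Let $N\geq 1$ and $u>0$.

(a) If $\lambda>0$ and $\lambda\|f\|_\infty\le1/2$, then with probability at least $1-e^{-u}$,
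$$M_N(f)\le\lambda\sum_{t\le N}f(Y_t)^2+u/\lambda .$$

(b) If $f$ is supported in $B_r$ with $r<R$, then with probability at least $1-e^{-u}$,
$$M_N(f)\le2\sqrt u\,\|f\|_2+2u\|f\|_\infty .$$

*Proof.* For $|x|\le1/2$ we have $e^{x-x^2}\le1+x$. Hence
$$\mathbb E\big[e^{\lambda f(Y_t)-\lambda^2f(Y_t)^2}\mid\mathcal F_{t-1}\big]\le\exp\big(\lambda\,\mathbb E[f(Y_t)\mid\mathcal F_{t-1}]\big).$$
So $\exp(\lambda M_N(f)-\lambda^2\sum_{t\le N}f(Y_t)^2)$ is a supermartingale, and Markov's inequality gives (a). In (b) we have $\sum_tf(Y_t)^2\le\|f\|_2^2$, and we take $\lambda=\min\{1/(2\|f\|_\infty),\sqrt u/\|f\|_2\}$. ∎

**Lemma 8.** Let $\xi_t$ be martingale differences with $|\xi_t|\le1$. Put $S_N=\sum_{t\le N}\xi_t$ and $Q_N=\sum_{t\le N}\xi_t^2$. For $a\ge1$ and $q>0$,
$$\mathbb P\big(|S_N|\le a,\ |Q_N-q|\le a^2\big)\le C\Big(\frac a{\sqrt q}+\frac{q+a^2}{a^3}\Big).$$

*Proof.* Let $p(x,u)=u^{-1/2}e^{-x^2/(2u)}$, so that $p_{xx}=2p_u$. If $|\xi|\le1$ and $u-\xi^2\ge a^2$, then
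$$\Big|\frac{d^2}{d\xi^2}\,p(x+\xi,u-\xi^2)\Big|=|-4\xi p_{xu}+4\xi^2p_{uu}|\le Ca^{-4}.$$
Put $u_t=q+3a^2-Q_t$ and $\theta=N\wedge\inf\{t:Q_t>q+a^2\}$. For $t\le\theta$ we have $Q_t\le q+2a^2$ and $u_t\ge a^2$. By Taylor's formula, for $t\le\theta$,
$$p(S_t,u_t)\le p(S_{t-1},u_{t-1})+p_x(S_{t-1},u_{t-1})\,\xi_t+Ca^{-4}\xi_t^2 .$$
Summing and taking expectations gives $\mathbb E\,p(S_\theta,u_\theta)\le q^{-1/2}+Ca^{-4}(q+2a^2)$. On the event in the lemma, $\theta=N$ and $p(S_N,u_N)\ge c/a$. Markov's inequality finishes the proof. ∎

## 4. Covering and confinement

In this section $r$ is large, $k=k(r)$ and $s=s(r)$. Put
$$\Delta(r)=s\sqrt{\log k}\;\sigma(r)+2^sk^3,\qquad\varepsilon(r)=k^{-5s}+r^{-2}.$$

**Proposition 9.** There is a constant $C_1$ such that, with $v^*(r)=v(r)+\lceil C_1\Delta(r)\rceil$, for every $R\in(r,\infty]$,
$$\mathbb P\big(B_r\not\subset A^R(v^*(r))\big)\le\varepsilon(r).$$

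*Proof.* Let $N=v^*(r)$. Apply Lemma 7(b) to $-g_a$ for $a\in\mathcal N$ with $u=8s\log k$, and to $-e_x$ for $x\in B_r$ with $u=4k$. The total exceptional probability is at most
$$Ck2^sk^{-8s}+C3^ke^{-4k}\le\varepsilon(r).$$
Outside this event, Lemma 6 and linearity give
$$-M_N(g_x)\le C\Delta(r)\qquad\text{for all }x\in B_r,$$
with $C$ independent of $C_1$.

Suppose $x\in B_r\setminus A^R(N)$. Then for every $t\le N$ the function $g_x$ is subharmonic on $A^R(t-1)$, so $\mathbb E[g_x(Y_t)\mid\mathcal F_{t-1}]\ge g_x(o)=1$. Also $\sum_{t\le N}g_x(Y_t)\le v(r)$ by (2). Hence $-M_N(g_x)\ge N-v(r)\ge C_1\Delta(r)$. This is impossible if $C_1>C$. ∎

For the outer bound we first need a crude estimate.

**Lemma 10.** There is a constant $L$ such that $\mathbb P(A(3^J)\not\subset B_{L2^J})\le C\exp(-c3^{J/2})$ for all $J\geq1$.

*Proof.* Say that a particle *reaches* $\rho$ if it visits $Z_\rho$ no later than it settles. Let $K(\rho)$ be the number of the first $3^J$ particles that reach $\rho$.

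Let $j\ge1$ and $2^j\mid\rho$, and consider one of the first $3^j$ particles to reach $\rho$. During its walk, fewer than $3^j$ sites of height greater than $\rho$ are occupied. A $j$-cell has at least $3^j$ non-corner vertices. So every $j$-cell with apex at height at least $\rho$ has an unoccupied non-corner vertex.

By Lemma 4, if this particle reaches $\rho+m2^j$ for some $m\geq0$, it has conditional probability at least $c$ of not reaching $\rho+(m+1)2^j$. Choose an integer $L_0$ with $(1-c)^{L_0}\le1/6$. Then
$$\mathbb P\big(K(\rho)\le3^j,\ K(\rho+L_02^j)>3^{j-1}\big)\le\mathbb P\big(\mathrm{Bin}(3^j,\tfrac16)>3^{j-1}\big)\le e^{-c3^j}.$$

Start at $\rho=0$ and apply this successively for $j=J,J-1,\dots,\lfloor J/2\rfloor+1$. Except with the stated probability, we obtain $K(\rho)\le3^{J/2}\le2^J$ for some $\rho\le2L_02^J$. The cluster is connected, so it then lies in $B_{\rho+2^J}$. ∎

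Call a pair $(r,i)$ *admissible* if
$$2^i\mid r\qquad\text{and}\qquad2^{s(r)}3^i\ge C_2\Delta(r).$$
The constant $C_2\ge C_1$ is fixed in the next proof. By (1), admissibility implies $v^*(r)\le v(r+2^i)$.

**Proposition 11.** If $(r,i)$ is admissible, then $\mathbb P(A(v(r))\not\subset B_{r+2^i})\le3\varepsilon(r)$.

*Proof.* Admissibility gives $3^i\ge C_2k^3$, so $i$ is large. Put $R=r+2^i-1$ and $N=v^*(r)$, and run the $R$-absorbed process.

The binary expansion of $R$ begins with that of $r$. So each $z\in Z_r$ has a branch $D_z$ and a function $H_z$ relative to the ball $B_R$. The branch is a copy of the ball of radius $2^i-1$ in $G^+$. We show that each branch receives few particles, and then that so few particles do not reach $Z_R$.

*Step 1: each branch receives few particles.* By Lemma 5(a), $\sum_{w\in Z_r}H_z(w)=1$. So the restriction of $H_z$ to $B_r$ is a convex combination of the functions $h_w$ of the ball $B_r$. By Lemma 5(c),
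$$\|H_z\mathbf 1_{B_r}\|_2\le b:=C\sqrt s\,2^{-s}\sigma(r).$$
Let $U_z=\sum_{t\le N}H_z(Y_t)\mathbf 1\{Y_t\notin B_r\}$. Since $0\le H_z\le1$, we have $\sum_{t\le N}H_z(Y_t)^2\le b^2+U_z$.

Apply Lemma 7(a) with $u=8s\log k$ and $\lambda=\min(1/2,\sqrt u/b)$. Outside an event of probability at most $|Z_r|e^{-u}\le\varepsilon(r)$,
$$M_N(H_z)\le\tfrac12U_z+2b\sqrt u+2u\le\tfrac12U_z+C2^{-s}\Delta(r)\qquad\text{for all }z\in Z_r.$$
By Proposition 9, we may also assume $B_r\subset A^R(N)$, at a further cost $\varepsilon(r)$. The function $H_z$ is harmonic on $B_R\setminus Z_R$, so Lemma 5(a) gives
$$M_N(H_z)=U_z+\sum_{B_r}H_z-NH_z(o)=U_z-\frac{N-v(r)}{|Z_r|}.$$
Hence $U_z\le C2^{-s}\Delta(r)$. By Lemma 5(b), the number of $t\le N$ with $Y_t\in D_z$ is at most $1+2U_z\le C3^i/C_2$.

Let $J$ be the largest integer with $L2^J<2^i-1$. Then $3^J\ge c3^i$. Fix $C_2$ so large that the preceding count is at most $3^J$.

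*Step 2: no particle is absorbed.* The first arrival in $D_z$ is at $z$. A later particle can stop in $D_z$ only during an excursion from $z$ whose first step is into $D_z$. Excursions from $z$ are independent and identically distributed. So, given the past and given that the particle stops in $D_z$, its position has the law of the first unoccupied vertex met by one such excursion, conditioned to meet one.

The same rule generates IDLA on $G^+$, with $z$ in the role of $o$. Thus the successive arrivals in $D_z$, up to the first one in $Z_R$, have the law of IDLA on $G^+$ up to its first arrival in $Z_{2^i-1}$.

By Lemma 10 for $\kappa=1$, the probability that for some $z$ one of the first $3^J$ arrivals in $D_z$ lies in $Z_R$ is at most
$$C|Z_r|\exp(-c3^{J/2})\le Cr\exp(-ck^{3/2})\le\varepsilon(r).$$
Outside the three exceptional events, no particle is absorbed by time $N$. Then $A(v(r))\subset A(N)=A^R(N)\subset B_R$. ∎

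For large $k$, let $\mathcal G_k$ be the event that for every $r\ge2^{k-1}$,
$$B_r\subset A(v^*(r)),\qquad\text{and}\qquad A(v(r))\subset B_{r+2^i}\ \text{ whenever }(r,i)\text{ is admissible}.$$
At most $m^{s-1}$ integers $r$ have $k(r)=m$ and $s(r)=s$. Each of them has at most $m+1$ admissible values of $i$. Propositions 9 and 11 therefore give
$$\mathbb P(\mathcal G_k^c)\le C\sum_{m\ge k-1}m\Big(2^{-m}+\sum_{s\ge1}m^{s-1-5s}\Big)\le Ck^{-3}.\tag{4}$$
In particular, almost surely $\mathcal G_k$ holds for all large $k$.

## 5. Upper bounds

Since $k_l\le k_1+1-l$ and $2>\sqrt3$, every $r\geq1$ satisfies
$$2^{s(r)}\le\sigma(r)\le2^{s(r)}3^{(k(r)+1-s(r))/2}\le2r.\tag{5}$$
In particular $\Delta(r)\le Ck(r)^3\sigma(r)$ for large $r$. Moreover,
$$\text{if }l\text{ attains the maximum in }\sigma(r)\text{ and }k_l\ge1,\text{ then }r<r_l+2^{k_l-1}.\tag{6}$$
Otherwise $k_{l+1}=k_l-1$, and the next term would be larger by the factor $2/\sqrt3$.

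In the rest of this section $n$ is large, $k=k(n)$, and $\mathcal G_k$ holds.

### Upper bound in Theorem 1

The sequence $s3^{-s/2}$ is bounded, so (5) gives
$$2^{-s(r)}\Delta(r)\le C\sqrt{3^k\log k}\qquad\text{for }2^{k-1}\le r\le2^{k+2}.$$
We can therefore choose $i$ with $3^i\asymp\sqrt{3^k\log k}$ such that $(r,i)$ is admissible for every multiple $r$ of $2^i$ in this range. Take the multiple with $r\le n<r+2^i$. Then
$$B_{r-2^i}\subset A(v(r))\subset A(v(n))\subset A(v(r+2^i))\subset B_{r+2^{i+1}}.$$
Hence $F^\pm(n)\le2^{i+1}\le C\sqrt n\,(\log\log n)^{1/(2\alpha)}$. ∎

### Theorem 2(a), outer bound

For $0\le i\le k$, let $\rho_i=2^i\lceil n/2^i\rceil$ and $m_i=2^{s(\rho_i)}3^i$. Either $\rho_i=2^{k+1}$, or its binary expansion is an initial part of that of $n$ followed by at most one further term. Hence $\sigma(\rho_i)\le2\sigma(n)$, and
$$C_2\Delta(\rho_i)\le\Theta:=Ck^3\sigma(n)\qquad\text{for all }i.$$
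By (5), $m_0<\Theta\le m_k$. Since $\rho_{i+1}\in\{\rho_i,\rho_i+2^i\}$, we have $m_{i+1}\le6m_i$.

Let $i$ be the least index with $m_i\ge\Theta$. Then $(\rho_i,i)$ is admissible, so $A(v(n))\subset B_{\rho_i+2^i}$. By (1),
$$v(n+F^+(n))-v(n)\le\sum_{j\le i}\big(v(\rho_j+2^j)-v(\rho_j)\big)\le4\sum_{j\le i}m_j\le Ck^4\sigma(n).\tag{7}$$
Thus $F^+(n)\le w^+(n,k^5\sigma(n))$. ∎

### Theorem 2(a), inner bound

Let $d=w^-(n,k^4\sigma(n))$. By (1), $v(n)-v(n-d)\ge cd^\alpha$, so $d=o(n)$ by (5). Let $i$ be least with $3^{i/2}\ge k^4$, so that $2^i\le k^6$. Let $r$ be the largest multiple of $2^i$ strictly below $n-d$. Then $r\ge2^{k-1}$ and
$$V:=v(n)-v(r)>k^4\sigma(n).$$

We claim that $\sigma(r)\le Ck^{-4}V$. Let $l$ attain the maximum in $\sigma(r)$, and let $j\ge i$ be the corresponding exponent of $r$. If $n<r_l+2^j$, then $n$ and $r$ have the same first $l$ binary terms, so $\sigma(r)\le\sigma(n)<k^{-4}V$. Otherwise (6) and (1) give
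$$V\ge v(r_l+2^j)-v(r_l+2^{j-1})\ge2^{l+1}3^{j-1}\ge\tfrac23k^4\sigma(r).$$
This proves the claim.

It follows that $C_1\Delta(r)\le CV/k\le V$, so $v^*(r)\le v(n)$. Hence $B_r\subset A(v(n))$, and $F^-(n)\le n-r\le d+k^6$. ∎

## 6. Lower bounds

Put $\mathcal D(n)=A(v(n))\,\triangle\,B_n$. The two sets have the same size, so exactly half of $\mathcal D(n)$ lies in $B_n$. Therefore
$$v(n+F^+(n))-v(n)\ge\tfrac12|\mathcal D(n)|,\qquad v(n)-v(n-F^-(n))\ge\tfrac12|\mathcal D(n)|.\tag{8}$$

### Lower bound in Theorem 1

On one copy of $G^+$, define $\phi$ on the $k$-cell at $o$ as the harmonic extension of
$$\phi(o)=0,\qquad\phi(2^k,0)=5^k,\qquad\phi(0,2^k)=-5^k .$$
By (F1) these definitions are consistent as $k$ varies. Put $\phi=0$ on the other copy, if there is one. The function $\phi$ is odd under exchange of the coordinates. So it is harmonic at $o$ as well, and it sums to zero over every ball $B_n$. Also $|\phi|\le5^k$ on $B_{2^k}$.

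Let $N_k=v(2^k)\asymp3^k$ and $\Phi_k=\sum_{A(N_k)}\phi$. For $N_{k-1}<t\le N_k$, set
$$\xi_t=5^{-k-1}\phi(Y_t)\,\mathbf 1\{A(t-1)\subset B_{2^{k+1}-1}\}.$$
These are martingale differences with $|\xi_t|\le1$. Below, sums and products over $t$ run over $N_{k-1}<t\le N_k$.

By the upper bound in Theorem 1, almost surely the following hold for all large $k$:

* $A(N_k)\subset B_{2^{k+1}-1}$, so all the indicators equal $1$.
* $A(N_k)\setminus A(N_{k-1})$ contains the $(k-3)$-cell with apex $(3\cdot2^{k-2},0)$, whose heights lie between $\frac34 2^k$ and $\frac78 2^k$.

On that cell $\phi\ge\frac{11}{25}5^k$, by (F4). Hence, almost surely for all large $k$,
$$\sum_t\xi_t^2\ge c3^k.\tag{9}$$

Let $\lambda=\sqrt{(\log k)/N_k}$, which is at most $1/2$ for large $k$, and let $W_k=\prod_t(1+\lambda\xi_t)$. Then
$$\mathbb E[W_k\mid\mathcal F_{N_{k-1}}]=1,\qquad\mathbb E[W_k^2\mid\mathcal F_{N_{k-1}}]\le(1+\lambda^2)^{N_k}\le k.$$
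By the Paley–Zygmund inequality, $\mathbb P(W_k\ge\frac12\mid\mathcal F_{N_{k-1}})\ge1/(4k)$. By Lévy's conditional Borel–Cantelli lemma, almost surely $W_k\ge\frac12$ for infinitely many $k$.

For $|x|\le1/2$ we have $\log(1+x)\le x-x^2/4$. So for all large $k$ with $W_k\ge\frac12$, (9) gives
$$5^{-k-1}(\Phi_k-\Phi_{k-1})=\sum_t\xi_t\ge\frac\lambda4\sum_t\xi_t^2-\frac{\log2}\lambda\ge c\sqrt{3^k\log k}.$$
Consequently $|\Phi_k|\ge c5^k\sqrt{3^k\log k}$ infinitely often. Since $\phi$ sums to zero over $B_{2^k}$, we have $|\Phi_k|\le5^{k+1}|\mathcal D(2^k)|$ for large $k$. So there is an absolute constant $c_0>0$ such that almost surely, for infinitely many $k$,
$$|A(N_k)\setminus B_{2^k}|=|B_{2^k}\setminus A(N_k)|\ge c_0\sqrt{3^k\log k}.$$

For such $k$, let $i$ be the largest integer with $8\cdot3^i<c_0\sqrt{3^k\log k}$. By (1), $v(2^k+2^i)-v(2^k)\le8\cdot3^i$. This has two consequences.

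* The particles outside $B_{2^k}$ do not fit into $B_{2^k+2^i}$, so $F^+(2^k)>2^i$.
* The next $v(2^k+2^i)-v(2^k)$ particles are too few to fill $B_{2^k}$, so $F^-(2^k+2^i)>2^i$.

Since $2^i\asymp2^{k/2}(\log k)^{1/(2\alpha)}$, Theorem 1 follows. ∎

### Theorem 2(b)

Let $l$ attain the maximum in $\sigma(n)$, and put $j=k_l$. If $3^{j/2}<k^8$, then $k^{-9}\sigma(n)<2^{s(n)}$. Both $v(n+1)-v(n)$ and $v(n)-v(n-1)$ are at least $2^{s(n)}$. So $w^\pm(n,k^{-9}\sigma(n))=0$ and there is nothing to prove.

Assume now that $3^{j/2}\ge k^8$. Put $n_l=2^{k_1}+\dots+2^{k_l}$ and $R=n_l+2^j-1$. By (6) and (1),
$$v(R)-v(n)\ge v(n_l+3\cdot2^{j-2})-v(n_l+2^{j-1})\ge c\,2^l3^j\ge ck^8\sigma(n).$$
On $\mathcal G_k$, (7) therefore gives $n+F^+(n)<R$. So on $\mathcal G_k$ the $R$-absorbed process agrees with IDLA up to time $N=v(n)$.

Let $T$ be a block of generation $l$ in $B_R$, with feet $z,z'$. It is a $j$-cell contained in $B_n$. Put $\phi_T=H_z-H_{z'}$, defined relative to $B_R$. This function is harmonic on $B_R\setminus Z_R$, is bounded by $1$ in absolute value, and is odd under the flip of $T$. In particular:

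* it is supported in $\widehat T$ minus the apex of $T$, so different blocks give disjoint supports;
* $\phi_T(o)=0$ and $\sum_{B_n}\phi_T=0$.

Stop the walk from $z$ when it hits $Z_R$ or the next $j$-vertex. As in the proof of Lemma 5(b), with probability at least $1/2$ it stops in $Z_R\cap D_z$, where $\phi_T=1$. With probability at most $1/4$ it stops at $z'$. Otherwise it stops at the apex of $T$, where $\phi_T=0$. Thus $\phi_T(z)\ge1/4$. By (F4) and the bound $|\widehat T|\le C3^j$,
$$q:=\sum_{B_n}\phi_T^2\asymp3^j.$$

The variables $\xi_t=\phi_T(Y_t^R)$ are martingale differences. Let $a=k^{-2}3^{j/2}\ge1$, and call $T$ *balanced* if
$$\Big|\sum_{t\le N}\xi_t\Big|\le a\qquad\text{and}\qquad\Big|\sum_{t\le N}\xi_t^2-q\Big|\le a^2 .$$
By Lemma 8, this has probability at most $C(k^{-2}+k^63^{-j/2})\le Ck^{-2}$. By Markov's inequality and (4), with probability at least $1-Ck^{-2}$ the event $\mathcal G_k$ holds and at least half of the $\kappa2^{l-1}$ blocks are not balanced.

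On $\mathcal G_k$, a block $T$ is balanced whenever the support of $\phi_T$ contains at most $a$ points of $\mathcal D(n)$. So with probability at least $1-Ck^{-2}$,
$$|\mathcal D(n)|\ge2^{l-2}a=\frac{\sigma(n)}{4k^2}.$$
Together with (8), this proves both lower bounds. ∎

## 7. Proof of Corollary 3

Let $s_j(n)=s(\lfloor n/2^j\rfloor)$, so that $\sigma(n)=\max_{0\le j\le k}2^{s_j(n)}3^{j/2}$. Fix $p\in(0,1)$, and suppose $n\to\infty$ in such a way that
$$\max_{0\le j\le k}|s_j(n)-p(k-j)|=o(k).\tag{10}$$
Then
$$\log_2\sigma(n)=k\max(p,\alpha/2)+o(k).$$

By (10), all runs of equal digits in $n$ have length $o(k)$. So adding $\pm1$ to $\lfloor n/2^j\rfloor$ changes its digit sum by $o(k)$, uniformly in $j$. Each of the intervals $[n,n+2^j]$ and $[n-2^j,n]$ contains a dyadic interval of length $2^{j-1}$ and is covered by two of length $2^j$. By (1), uniformly for $1\le j\le k$,
$$\log_2|v(n\pm2^j)-v(n)|=pk+(\alpha-p)j+o(k).$$
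Comparing the last two displays, we find that for each fixed real $m$,
$$1+w^\pm(n,k^m\sigma(n))=n^{\gamma(p)+o(1)}.\tag{11}$$

(a) The sequence $n=\lfloor2^kx\rfloor$ satisfies (10). The failure probabilities in Theorem 2(b) are summable along it. Theorem 2, the Borel–Cantelli lemma and (11) give the claim.

(b) By Hoeffding's inequality, all but a fraction $o(1)$ of the integers in $[2^k,2^{k+1})$ satisfy $\max_j|s_j(n)-(k-j)/2|\le k^{2/3}$. Let $\pi_k$ be the fraction of $n\in[2^k,2^{k+1})$ for which one of the inequalities in Theorem 2(b) fails. Then $\sum_k\mathbb E\pi_k<\infty$, so $\pi_k\to0$ almost surely. Removing both exceptional sets leaves a set of density one, on which Theorem 2 and (11) apply with $p=1/2$.

(c) We have $\sigma(2^k)=2\cdot3^{k/2}$. By (1), $v(2^k+2^j)-v(2^k)\asymp3^j$ for $j\le k$. So $w^+(2^k,k^m\sigma(2^k))=2^{k/2+o(k)}$ for each fixed $m$. Also $v(2^k)-v(2^k-1)\ge2^k>k^5\sigma(2^k)$ for large $k$, so $w^-(2^k,k^5\sigma(2^k))=0$. Theorem 2 and the Borel–Cantelli lemma finish the proof. ∎

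## References

[B] M. T. Barlow, *Diffusions on fractals*, Lecture Notes in Math. 1690, Springer, 1998, 1–121.

[CHST] J. P. Chen, W. Huss, E. Sava-Huss and A. Teplyaev, *Internal DLA on Sierpinski gasket graphs*, in Analysis and Geometry on Graphs and Manifolds, London Math. Soc. Lecture Note Ser. 461, Cambridge Univ. Press, 2020. arXiv:1702.04017.

[CK] J. P. Chen and J. Kudler-Flam, *Laplacian growth and sandpiles on the Sierpiński gasket: limit shape universality and exact solutions*, Ann. Inst. Henri Poincaré D 7 (2020), 585–664.

[DLYY] H. Duminil-Copin, C. Lucas, A. Yadin and A. Yehudayoff, *Containing internal diffusion limited aggregation*, Electron. Commun. Probab. 18 (2013), no. 50.

[H] N. Heizmann, *On the fluctuations of Internal DLA on the Sierpinski gasket graph*, arXiv:2105.09745.

[HS] W. Huss and E. Sava-Huss, *Divisible sandpile on Sierpinski gasket graphs*, Fractals 27 (2019), 1950032.

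[JLS] D. Jerison, L. Levine and S. Sheffield, *Logarithmic fluctuations for internal DLA*, J. Amer. Math. Soc. 25 (2012), 271–301.

[K] J. Kigami, *Analysis on Fractals*, Cambridge Univ. Press, 2001.

[LBG] G. F. Lawler, M. Bramson and D. Griffeath, *Internal diffusion limited aggregation*, Ann. Probab. 20 (1992), 2117–2140.

[S] E. Sava-Huss, *From fractals in external DLA to internal DLA on fractals*, arXiv:1902.03800.
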